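\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Risk}{\mathcal{M}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wn}[1]{\|#1\|_\omega}

\title{Off-policy estimation of linear functionals:\\
An elementary proof of local minimax optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mou, Wainwright and Bartlett showed that the finite-sample risk of
off-policy estimation is governed by the efficient variance together
with a mis-specification term in a weighted $L^2$-norm. We give a short
proof of their local minimax lower bound, with explicit constants and
for general action spaces. For the mis-specification term, we sort the
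state-action pairs into blocks of probability about $1/n$, attach a
fair sign to each block, and compute the variance left in the blocks
that the sample misses. For the efficient variance, one pair of
instances suffices. The proof needs no truncation, Poissonization,
concentration inequality or comparison of mixtures. We also include
short proofs of the accompanying upper bounds.
\end{abstract}

\section{Introduction}

Average treatment effects and values of bandit policies are both linear
functionals of a regression function, and both are often estimated from
data gathered under a policy that the statistician did not choose. We
consider this problem in the formulation of Mou, Wainwright and
Bartlett~\cite{MWB}.

The data are $n$ i.i.d.\ copies $(X_i,A_i,Y_i)$ of a triple $(X,A,Y)$.
The state $X\in\X$ has law $\xi^*$. Given $X$, the action $A\in\A$ has
a known density $\pi(X,\cdot)$ with respect to a measure $\lambda$.
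Given $(X,A)$, the outcome $Y$ has mean $\mu^*(X,A)$ and variance
$\sigma^2(X,A)$. A known function $g$, vanishing wherever $\pi$ does,
defines the importance weight $w:=g/\pi$ (with $0/0:=0$) and the
functional
\[
\tau(\xi,\mu):=\E_{X\sim\xi}[G\mu(X)],\qquad
G\mu(x):=\int g(x,a)\mu(x,a)\,d\lambda(a)=\E[w\mu\mid X=x].
\]
The target is $\tau^*:=\tau(\xi^*,\mu^*)$.

The paper~\cite{MWB} bounds the risk of two-stage estimators from above
(its Theorems~1 and~2), and establishes optimality by a local minimax
lower bound (its Theorem~3). We regard the lower bound as the main
theorem. Its original proof has three parts. A truncated exponential
tilt handles the state distribution, and a Gaussian shift handles the
noise. The mis-specification term requires two biased product priors.
The resulting mixtures are compared by Poissonization, the functional
is shown to concentrate under each prior, the priors are conditioned on
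the concentration events, and the effect of conditioning on total
variation is controlled.

We replace this last chain of steps by one conditional variance
computation and a sorting lemma, and we merge the first two parts. The
complete proof is in Section~\ref{sec:lowerproof}, which does not depend
on the upper bounds. Our theorems are numbered as in~\cite{MWB}, and no
result of that paper is used.

\paragraph{Related work:}
Wang, Agarwal and Dud\'ik~\cite{WAD} obtained a precursor of the
mis-specification term for finite action spaces, also through biased
product priors and a reduction to testing. Local lower bounds were later
given for kernel classes~\cite{MDWB} and for adaptively collected
data~\cite{LM}.

Our ingredients have clear antecedents. Independent signs on cells that
an algorithm fails to sample go back to Bakhvalov's lower bounds for
numerical integration~\cite{Bak}. Karwa and Airoldi~\cite{KA} use signs
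shared within blocks, and the resulting posterior variance, for network
experiments. In off-policy evaluation, the closest argument is that of
Li, Munos and Szepesv\'ari~\cite[Theorem~1]{LMS}, who use a single
unvisited set. Bounding each block of a sorted sequence by the average
of the preceding block is a device from compressed sensing~\cite{CRT}.
Paths of square-root densities and two-point Hellinger bounds are
classical~\cite{IH,BKRW}. What we add is the observation that sorted
blocks of mass about $1/n$ recover the full weighted $L^2$-norm, so that
no testing problem is needed for this term. For the upper bounds we
claim only a shorter presentation: as in~\cite{MWB}, the methods are
cross-fitting~\cite{CCD} and Mendelson's small-ball argument~\cite{Men}.

\paragraph{Notation:}
Let $P$ be the law of $(X,A)$ under $\xi^*$. Expectations of functions
on $\X$ or $\X\times\A$ are taken under $P$. We set
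\[
\wn{f}^2:=\E[w^2f^2],\qquad h:=G\mu^*-\tau^*,\qquad
v_*^2:=\E[h^2]+\wn{\sigma}^2 .
\]
Thus $\E[h]=0$, and $v_*^2$ is the efficient variance, assumed finite.
We write $P_m$ for the average over $m$ observations. Estimators and
suprema are assumed measurable.

\section{Non-asymptotic upper bounds}

Let $n=2m$, and split the sample into halves. Apply an estimator
$\widehat\mu$ of $\mu^*$ to each half, and let $\widehat\mu_{(i)}$ be
the fit from the half that omits observation $i$. The two-stage
estimator is
\[
\widehat\tau_n:=\frac1n\sum_{i=1}^n\Big\{w(X_i,A_i)
\big(Y_i-\widehat\mu_{(i)}(X_i,A_i)\big)+G\widehat\mu_{(i)}(X_i)\Big\}.
\]

\begin{theorem}\label{thm:one}
For every first-stage estimator,
$n\,\E|\widehat\tau_n-\tau^*|^2\le v_*^2+2\,\E\wn{\widehat\mu-\mu^*}^2$.
\end{theorem}
\noindent The proof is in Section~\ref{sec:one}.

Now let $\widehat\mu$ minimize $P_m[w^2(Y-\mu)^2]$ over $\mu\in\F$, for
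a class $\F$ with the following properties.
\begin{description}
\item[(CC)] $\F$ is convex, and compact in the norm $\wn{\cdot}$.
\item[(SB)] For some $\alpha_1,\alpha_2>0$, every $f\in\F-\F$ satisfies
$P(|wf|\ge\alpha_1\wn f)\ge\alpha_2$.
\end{description}
For $\mu\in\F$, put $\F_\mu(r):=\{f\in\F-\mu:\wn f\le r\}$. With
independent fair signs $\varepsilon_i$, the critical radii $s_m(\mu)$
and $r_m(\mu)$ are the infima of the $s>0$ and $r>0$ satisfying,
respectively,
\begin{subequations}
\begin{align}
\E\sup_{f\in\F_\mu(s)}\big(P_m[\varepsilon\,w^2(Y-\mu^*)f]\big)^2
&\le s^4,\label{eq:s}\\
\E\sup_{f\in\F_\mu(r)}P_m[\varepsilon\,wf]
&\le\frac{\alpha_1\alpha_2}{32}\,r.\label{eq:r}
\end{align}
\end{subequations}

\begin{theorem}\label{thm:two}
Under (CC) and (SB), there are $c,c'>0$, depending only on
$(\alpha_1,\alpha_2)$, such that
\[
n\,\E|\widehat\tau_n-\tau^*|^2\le v_*^2+c\inf_{\mu\in\F}
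\Big\{\wn{\mu-\mu^*}^2+s_m^2(\mu)+r_m^2(\mu)
+e^{-c'n}\operatorname{diam}_\omega^2(\F)\Big\}.
\]
\end{theorem}
\noindent The proof is in Section~\ref{sec:two}. The statement
in~\cite{MWB} has the diameter of the larger set $\F\cup\{\mu^*\}$ in
the last term.

\section{Minimax lower bounds}

Given a function $\delta\ge0$ on $\X\times\A$, define the neighborhood
and its minimax risk by
\[
\mathcal C_\delta:=\Big\{(\xi,\mu):\
D_{\rm KL}(\xi\,\|\,\xi^*)\le\tfrac1n,\ \ |\mu-\mu^*|\le\delta\Big\},
\qquad
\Risk:=\inf_{\widehat\tau}\sup_{(\xi,\mu)\in\mathcal C_\delta}
\E_{\xi,\mu}|\widehat\tau-\tau(\xi,\mu)|^2 .
\]
As in the construction of~\cite{MWB}, the outcome under $(\xi,\mu)$ has
conditional law $\mathcal N(\mu(x,a),\sigma^2(x,a))$, where $\sigma$ may
vanish. A lower bound for this model also holds for any larger one.
Write $Z:=|w|\delta$, so that $\E[Z^2]=\wn\delta^2$.

\paragraph{Assumptions:}
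\begin{description}
\item[(MR)] The ratios $M:=\sqrt{\E[Z^4]}/\E[Z^2]$ and
$M':=\sqrt{\E[h^4]}/\E[h^2]$ are finite. We give the zero variable ratio
one, so that $M,M'\ge1$.
\item[(COM)] Either $\X$ is finite and $\xi^*(x)\le c_{\max}/|\X|$ for
all $x$, or $\xi^*$ is non-atomic, in which case $|\X|=\infty$ and
$c_{\max}:=1$.
\item[(LN)] Pointwise, $\sqrt n\,\wn\sigma\,\delta\ge|w|\sigma^2$.%
\footnote{The condition is printed in~\cite{MWB} with $g$ in place of
$|g|$. The absolute value is implicit in the proof there, and it is
necessary. Take one action, $g\equiv-1$, $\sigma\equiv1$, and
$|\mu^*|,\delta\le\epsilon$. The signed condition is then vacuous, and
the estimator $0$ has risk at most $4\epsilon^2$, although $v_*\ge1$.}
\end{description}

\begin{theorem}\label{thm:three}
Suppose that (MR), (COM) and (LN) hold, and that
$n\ge8\max\{M^2,(M')^2\}$. Then
\[
\Risk\ \ge\ \frac1{26\,n}
\begin{cases}
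v_*^2&\text{if } n\ge|\X|/c_{\max},\\
v_*^2+\wn\delta^2&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\noindent The proof is in Section~\ref{sec:lowerproof}.

This is Theorem~3 of~\cite{MWB} with both universal constants made
explicit. The argument written there for the term $\wn\delta^2$ draws a
sign at every state-action pair, which presupposes discrete spaces, and
it uses $n\le2^{-15}|\X|/c_{\max}$. The proof below covers the whole
stated range. It uses only finitely many signs, so continuous states and
actions raise no question of measurability.

\section{Proofs of upper bounds}

\subsection{Proof of Theorem~\ref{thm:one}}\label{sec:one}

Assume that $e:=\E\wn{\widehat\mu-\mu^*}^2$ is finite, and put
$f_i:=\mu^*-\widehat\mu_{(i)}$. Then
$n(\widehat\tau_n-\tau^*)=\sum_i(\psi_i+d_i)$, where
\[
\psi_i:=h(X_i)+w(X_i,A_i)\big(Y_i-\mu^*(X_i,A_i)\big),\qquad
d_i:=(wf_i)(X_i,A_i)-Gf_i(X_i).
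\]
The $\psi_i$ are i.i.d.\ and centered, with variance $v_*^2$. Given
$X_i$ and all other observations, $d_i$ is the centered version of
$(wf_i)(X_i,A_i)$. Hence $\E[d_i^2]\le e$, and $d_i$ is orthogonal to
$h(X_i)$, to $\psi_k$ for $k\ne i$, and to the other $d_k$ in its own
half. Conditioning on $A_i$ as well shows that it is orthogonal to the
noise term of $\psi_i$. Thus $\sum_id_i$ is orthogonal to
$\sum_i\psi_i$, and each of its two halves has $L^2$-norm at most
$\sqrt{me}$. It follows that
$n^2\,\E|\widehat\tau_n-\tau^*|^2\le nv_*^2+4me=n(v_*^2+2e)$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Fix $\mu\in\F$ and $s,r>0$ satisfying \eqref{eq:s} and \eqref{eq:r}. Set
$\kappa:=\alpha_1\alpha_2/2$, $\phi(z):=\min\{|z|,\alpha_1r\}$ and
$\|f\|_m^2:=P_m[w^2f^2]$. We bound $\Delta:=\widehat\mu-\mu$ pathwise in
terms of
\[
N:=\sup_{f\in\F_\mu(s)}\big|P_m[w^2(Y-\mu^*)f]\big|,\qquad
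U:=\sup_{f\in\F_\mu(r)}(P-P_m)\,\phi(wf).
\]
These are controlled by the textbook facts in Appendix~\ref{app}.
Symmetrization gives $\E[N^2]\le4s^4$. Symmetrization and contraction
give $\E[U]\le\kappa r/8$. One observation changes $U$ by at most
$\alpha_1r/m$, so the event $\{U>\kappa r\}$ has probability at most
$\exp\{-2m(7\alpha_2/16)^2\}\le e^{-\alpha_2^2m/3}$.

Suppose that $U\le\kappa r$ and $\wn\Delta\ge\max\{r,s\}$. By convexity,
$f:=r\Delta/\wn\Delta$ lies in $\F_\mu(r)$. Condition (SB) gives
$P\phi(wf)\ge2\kappa r$, whence $\|f\|_m\ge P_m\phi(wf)\ge\kappa r$.
That is, $\|\Delta\|_m\ge\kappa\wn\Delta$. Likewise $s\Delta/\wn\Delta$
lies in $\F_\mu(s)$. Comparing the objective at $\widehat\mu$ and at
$\mu$ therefore yields
\[
\|\Delta\|_m^2\le2P_m[w^2(Y-\mu)\Delta]
\le\frac{2N}{s}\wn\Delta+2\|\mu^*-\mu\|_m\|\Delta\|_m .
\]
Dividing by $\|\Delta\|_m$, we get
$\kappa\wn\Delta\le2N/(\kappa s)+2\|\mu^*-\mu\|_m$. Square, take
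expectations, and add the contributions of the two excluded cases:
\[
\E\wn\Delta^2\le\frac{32s^2}{\kappa^4}
+\frac{8\wn{\mu-\mu^*}^2}{\kappa^2}+r^2+s^2
+e^{-\alpha_2^2m/3}\operatorname{diam}_\omega^2(\F).
\]
Since $\wn{\widehat\mu-\mu^*}^2\le2\wn\Delta^2+2\wn{\mu-\mu^*}^2$, the
claim follows from Theorem~\ref{thm:one} on taking the infimum over $s$,
$r$ and $\mu$. \qed

\section{Proof of the minimax lower bound}\label{sec:lowerproof}

Under the hypotheses of Theorem~\ref{thm:three}, we show that
\begin{subequations}
\begin{align}
6n\,\Risk&\ge v_*^2,\label{eq:a}\\
20n\,\Risk&\ge\wn\delta^2\qquad\text{if } n<|\X|/c_{\max}.\label{eq:b}
\end{align}
\end{subequations}
The first inequality gives the first case of the theorem, and their sum
gives the second.

\subsection{Proof of the bound~\eqref{eq:a}}

We perturb the outcome function and the square root of the state density
together. Squaring keeps the density non-negative, which is why no
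truncation is needed.

\paragraph{The two instances:}
Assume $v_*>0$, and set
\[
t:=\frac1{2\sqrt n},\qquad u:=\frac{t\,h}{2v_*},\qquad
\eta:=\frac{t\,w\sigma^2}{v_*},\qquad
\beta:=\E[u^2]\le\frac{t^2}4\le\frac1{16}.
\]
Since $\E[u]=0$, we may define two instances by
\[
d\xi_\pm:=\frac{(1\pm u)^2}{1+\beta}\,d\xi^*,\qquad
\mu_\pm:=\mu^*\pm\eta .
\]
Both belong to $\mathcal C_\delta$. Indeed, (LN) and $v_*\ge\wn\sigma$
give $|\eta|\le\delta$. Bounding the KL divergence by the
$\chi^2$-divergence and using $M't\le4$ gives
\[
D_{\rm KL}(\xi_\pm\|\xi^*)\le\E[(u^2\pm2u)^2]
\le(M'\beta+2\sqrt\beta)^2\le(2t)^2=\frac1n .
\]

\paragraph{Separation and affinity:}
The values $\tau_\pm:=\tau(\xi_\pm,\mu_\pm)$ are finite by (MR). Since
$w\eta\ge0$,
\[
\frac{\tau_+-\tau_-}2=\frac{2\E[uh]+\E[(1+u^2)w\eta]}{1+\beta}
\ge\frac{2\E[uh]+\E[w\eta]}{1+\beta}
=\frac{t\,v_*}{1+\beta}\ge\frac{8v_*}{17\sqrt n}.
\]
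The Hellinger affinity of two densities is the integral of their
geometric mean. For the laws $\mathcal N(\mu^*\pm\eta,\sigma^2)$ it
equals $e^{-q}$ with $q:=t^2w^2\sigma^2/(2v_*^2)$, also when $\sigma=0$.
Note that $2\beta+\E[q]=t^2/2$ and
$|1-u^2|e^{-q}\ge e^{-q}-u^2\ge1-q-u^2$. The two laws of one observation
thus have affinity
\[
\rho=\frac{\E\big[|1-u^2|e^{-q}\big]}{1+\beta}
\ge1-\frac{2\beta+\E[q]}{1+\beta}\ge1-\frac1{8n}.
\]
The densities $p_\pm$ of the full sample have affinity $\rho^n\ge7/8$.
For any estimator $\widehat\tau$, the triangle and Cauchy--Schwarz
inequalities give
\[
(\tau_+-\tau_-)\rho^n
\le\int\big(|\widehat\tau-\tau_+|+|\widehat\tau-\tau_-|\big)\sqrt{p_+p_-}
\le2\max_\pm\Big(\int|\widehat\tau-\tau_\pm|^2p_\pm\Big)^{1/2}.
\]
Hence $n\Risk\ge(7/17)^2v_*^2\ge v_*^2/6$. \qed

\subsection{Proof of the bound~\eqref{eq:b}}

\paragraph{Unvisited blocks:}
Let $B_1,\dots,B_J$ be any measurable partition of $\X\times\A$ with
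$P(B_j)\le2/n$ for all $j$. Draw independent fair signs
$\zeta_1,\dots,\zeta_J$, and set
$\mu_\zeta:=\mu^*+\zeta_j\operatorname{sgn}(w)\,\delta$ on $B_j$. Then
$(\xi^*,\mu_\zeta)\in\mathcal C_\delta$, and
\[
\tau(\xi^*,\mu_\zeta)=\tau^*+\sum_j\zeta_j\,\E[Z\one_{B_j}].
\]
Call a block visited if it contains some $(X_i,A_i)$. These pairs are
independent of $\zeta$, and the outcomes involve only the signs of
visited blocks. So, given the data and those signs, the remaining signs
are still independent and fair. The conditional mean-squared error of
any estimator is at least the conditional variance of
$\tau(\xi^*,\mu_\zeta)$, which is the sum of $(\E[Z\one_{B_j}])^2$ over
the unvisited blocks. As $n\ge8$, each block is unvisited with
probability at least $(1-2/n)^n\ge(3/4)^8>1/10$. Therefore
\begin{equation}\label{eq:blocks}
\Risk\ge\frac1{10}\sum_j\big(\E[Z\one_{B_j}]\big)^2 .
\end{equation}

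\paragraph{Choice of blocks:}
Under (COM) with $n<|\X|/c_{\max}$, the state space splits into finitely
many sets of mass at most $1/n$. In the finite case take singletons, and
in the non-atomic case take $n$ sets of equal mass. Their products with
$\A$ split $\X\times\A$ in the same way, so the following lemma applies.

\begin{lemma}\label{lem:sort}
Suppose that a probability space has a finite partition into cells of
mass at most $1/n$, and let $W\ge0$ be a random variable with finitely
many values. Then there is a partition $B_1,\dots,B_J$ into sets of mass
at most $2/n$ such that
\[
\E[W^2\one_{B_1^c}]\le n\sum_j\big(\E[W\one_{B_j}]\big)^2 .
\]
\end{lemma}

The lemma is proved below. Apply it to any simple function $W$ with
$0\le W\le Z$. By Cauchy--Schwarz and $n\ge8M^2$, the first block
satisfies
\[
\E[W^2\one_{B_1}]\le\sqrt{\E[Z^4]\,P(B_1)}
\le M\sqrt{2/n}\;\E[Z^2]\le\tfrac12\E[Z^2].
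\]
Together with \eqref{eq:blocks}, this gives
$10n\Risk\ge\E[W^2]-\frac12\E[Z^2]$. Letting $W\uparrow Z$
proves~\eqref{eq:b}. \qed

\paragraph{Proof of Lemma~\ref{lem:sort}:}
Refine the cells so that $W$ is constant on each, and list them in
non-increasing order of $W$. Go down the list, closing a block as soon
as its mass reaches $1/n$; any leftover cells form the last block. Every
block has mass at most $2/n$, and all but the last have mass at least
$1/n$. Put $b_j:=\E[W\one_{B_j}]$. For $j\ge2$, the values of $W$ on
$B_j$ are at most its average over $B_{j-1}$, hence at most $nb_{j-1}$.
Thus
\[
\E[W^2\one_{B_1^c}]\le n\sum_{j\ge2}b_{j-1}b_j\le n\sum_jb_j^2 .
\]
This proves the lemma, and with it Theorem~\ref{thm:three}. \qed

\section{Discussion}

The proof locates the mis-specification penalty. At resolution $1/n$, a
constant fraction of the state-action space is unobserved on average,
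and the functional fluctuates by order $\wn\delta/\sqrt n$ on that part.
The proof of~\eqref{eq:b} uses neither (LN) nor Gaussianity of the
noise.

The fourth moment of $Z$ served only to discard the first block. Keeping
that block gives a bound without (MR). Define
\[
K_n(f):=\inf_B\Big\{\big(\E[|f|\one_B]\big)^2
+\tfrac1n\E[f^2\one_{B^c}]\Big\}^{1/2},
\]
and suppose only that (COM) holds, $8\le n<|\X|/c_{\max}$ and
$\E[Z^2]<\infty$. Taking $B=B_1$, inequality \eqref{eq:blocks} and
Lemma~\ref{lem:sort} give $K_n^2(W)\le20\Risk$ for every simple $W$ with
$0\le W\le Z$. The functional $K_n$ is an infimum of seminorms dominated
by the $L^2(P)$-norm, so it is continuous in that norm. Hence
$\Risk\ge K_n^2(Z)/20$.

This bound uses only instances with $\xi=\xi^*$. When $\xi^*$ is known
and $\sigma=0$, it is sharp up to the factor $20$, because the estimator
$\tau^*+P_n[w(Y-\mu^*)\one_{B^c}]$ has bias at most $\E[Z\one_B]$ and
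variance at most $\E[Z^2\one_{B^c}]/n$. Ma, Zhu, Jiao and
Wainwright~\cite{MZJW} found a risk of the same form for multi-armed
bandits with bounded random rewards.

\appendix
\section{Standard facts on empirical processes}\label{app}

The following facts are used only in the proof of Theorem~\ref{thm:two};
see \cite[\S2.3]{VW} and \cite[Chapters~6 and~11]{BLM}. Here $P_m$ is
the empirical measure of an i.i.d.\ sample from a law $Q$, and suprema
run over a class of $Q$-integrable functions.

\paragraph{Symmetrization:} We have
\[
\E\sup_f(Q-P_m)f\le2\,\E\sup_fP_m[\varepsilon f],\qquad
\E\sup_f|(Q-P_m)f|^2\le4\,\E\sup_f|P_m[\varepsilon f]|^2 .
\]

\paragraph{Contraction:} If $\phi$ is $1$-Lipschitz and $\phi(0)=0$, then
$\E\sup_fP_m[\varepsilon\,\phi(f)]\le\E\sup_fP_m[\varepsilon f]$.

\paragraph{Bounded differences:} Let $U$ be a function of $m$
independent variables that changes by at most $b$ when any one of them
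is changed. Then $\Pr(U>\E[U]+z)\le\exp\{-2z^2/(mb^2)\}$ for all $z>0$.

\end{document}
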